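\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}


\begin{document}

\title[Large fields and ramification in characteristic $p$]{On large fields defined by ramification conditions over function fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

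\begin{abstract}
We determine when the maximal extension of a function field of characteristic $p>0$ satisfying a local condition at every place is a large field. The function field is that of a curve over an algebraically closed field, and the conditions are only required to allow simple branching almost everywhere. The extension is large exactly when one of the conditions is vacuous or the permitted ramification is unbounded outside every finite set of places. The necessity holds for all Galois extensions. It shows that torsion fields of abelian varieties, and Galois extensions of finite exponent prime to $p$, are never large over a function field of characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A field $L$ is \emph{large}, or \emph{ample}, if every smooth curve over $L$ with a rational point has infinitely many. These fields were introduced by Pop \cite{Pop96}, who proved that every finite split embedding problem over them has a regular solution. It is a basic open problem to decide which infinite algebraic extensions of number fields and function fields are large, see \cite{BSF13}. The main positive result is that the maximal extension satisfying local conditions at \emph{finitely many} places, such as the field of totally $S$-adic numbers, is large \cite{MB89,GPR95,Pop96}. Examples which are not large have been harder to find. Fehm obtained some infinite algebraic extensions of function fields with this property from the Riemann--Hurwitz formula \cite{Feh10,Feh11}, and further non-large fields are constructed in \cite{JP16,Sri19}. Extensions of $\mathbb{F}_p(t)$ with boundedness conditions at all places have been studied in connection with definability in \cite{SS24}.

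In this article we solve the problem for function fields when local conditions are imposed at \emph{all} places, provided that simple branching is permitted almost everywhere. In characteristic zero these fields are always large. In characteristic $p$ there is an obstruction, which comes from curves which are regular but not smooth, and we find exactly when it vanishes.

Let $K$ be the function field of a smooth projective curve over an algebraically closed field $k$. A \emph{local condition} $\Lambda$ is a choice, for every place $v$, of a Galois extension $\Lambda_v$ of the completion $K_v$ inside its separable closure $K_v^s$. It may be infinite. For a Galois extension $L/K$ put $L_v=LK_v\subseteq K_v^s$, and let $K_\Lambda$ be the largest such $L$ with $L_v\subseteq\Lambda_v$ for all $v$. We say that $\Lambda$ \emph{allows simple branching} if, for all but finitely many $v$, the field $\Lambda_v$ contains every separable quadratic extension of $K_v$.

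Our main result is the following classification.

\begin{theorem}\label{thm:main}
Suppose that $k$ has characteristic $p>0$ and that $\Lambda$ allows simple branching. Then $K_\Lambda$ is large if and only if at least one of the following holds:
\begin{enumerate}
\item $\Lambda_v=K_v^s$ for some place $v$.
\item For every integer $n$, there are infinitely many places $v$ with $[\Lambda_v:K_v]>n$.
\end{enumerate}
\end{theorem}

The obstruction applies to every Galois extension, whether or not it is defined by local conditions:

\begin{theorem}\label{thm:obstruction}
Suppose that $k$ has characteristic $p>0$, and let $L/K$ be a Galois extension. Assume that $L_v\neq K_v^s$ for every $v$, and that the ramification indices $[L_v:K_v]$ are bounded outside a finite set of places. Then there is a smooth curve over $K$ with exactly one $L$-point. In particular $L$ is not large.
\end{theorem}

The first assumption cannot be dropped at even one place:

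\begin{theorem}\label{thm:etale}
Let $R$ be a normal domain of characteristic $p>0$. Let $L$ be the union of the fraction fields of the finite \'etale $R$-algebras contained in a separable closure of $\operatorname{Frac}R$. Then $L$ is large. In particular, if $k$ has characteristic $p>0$, the maximal extension of $K$ unramified outside a non-empty finite set of places is large.
\end{theorem}

The next result shows that Theorem \ref{thm:obstruction} cannot be proved using a smooth projective curve.

\begin{theorem}\label{thm:smooth}
Let $k$ have any characteristic, and suppose that $\Lambda$ allows simple branching. Then every smooth projective curve over $K_\Lambda$ with a rational point has infinitely many. In particular, if $k$ has characteristic zero then $K_\Lambda$ is large.
\end{theorem}

\begin{remark}
Here is the simplest case of the obstruction. Let $p$ be odd, and let $M/k(t)$ be a finite extension with all ramification indices at most $2$. For $z\in M$ and $a\in k$ we have $z^p-t=(z-a)^p-(t-a^p)$. It follows that $z^p-t$ has a pole, and that all of its zeros have order at most $2$. So $u^4=z^p-t$ has no solution in $M$.

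The regular model of this curve is not smooth. Over a fixed global function field, the finiteness of the set of rational points on such curves is a theorem of Voloch \cite{Vol91}. What we need is that, for suitable curves, the reason for finiteness depends only on ramification indices, and not on the genus or degree of $M$.
\end{remark}

We now give some applications. For tame conditions the criterion is purely numerical.

\begin{corollary}\label{cor:tame}
Let $k$ have odd characteristic $p$. Let $(e_v)$ be positive integers prime to $p$, all but finitely many of them even. Let $L$ be the maximal Galois extension of $K$ whose ramification index at each $v$ divides $e_v$. Then $L$ is large if and only if the $e_v$ are unbounded. In either case, every smooth projective curve over $L$ with a rational point has infinitely many.
\end{corollary}

There are also consequences over any constant field and in any transcendence degree, and so in particular for global function fields.

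\begin{corollary}\label{cor:examples}
Let $K_0$ be a finitely generated transcendental extension of a field $k_0$ of characteristic $p>0$. Then none of the following is large:
\begin{enumerate}
\item A Galois extension of $K_0$ of finite exponent prime to $p$, for example the compositum $K_0^{(d)}$ of all extensions of degree at most $d$, where $d<p$.
\item A Galois extension of $K_0$ which is unramified over some normal $k_0$-variety with function field $K_0$, and whose group is an $\ell$-adic Lie group for some prime $\ell$.
\item The Galois extension of $K_0$ cut out by the action on $A(\overline{K_0})_{\mathrm{tors}}$, where $A$ is an abelian variety over $K_0$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not know whether condition (2) of Theorem \ref{thm:main} is sufficient without simple branching. For $p=2$ simple branching implies (2), because $K_v$ has infinitely many separable quadratic extensions. For a similar reason Theorem \ref{thm:obstruction} does not apply to $K^{(d)}$ with $d\geq p$, or to the solvable closure of $K$. Our methods say nothing about extensions of $\bQ$.
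\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the facts we use about large fields, plane models and local conditions. In Section \ref{sec:obstruction} we prove Theorem \ref{thm:obstruction}, and in Section \ref{sec:etale} we prove Theorem \ref{thm:etale}. In Section \ref{sec:simple} we construct points with simple branching, by contracting the non-smooth locus of a model after a ramified base change. The proofs of Theorems \ref{thm:smooth} and \ref{thm:main} are at the end of that section. The corollaries are proved in Section \ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and large fields}
A \emph{curve} over a field is an integral separated scheme of finite type and dimension one. A regular curve is smooth at any rational point. So a regular curve with a rational point is geometrically integral and has only finitely many non-smooth points. It remains regular after a separable extension of the ground field.

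\begin{proposition}[{\cite[Proposition 1.2]{Pop96}}]\label{prop:algebraic}
An algebraic extension of a large field is large.
\end{proposition}

\begin{lemma}\label{lem:test}
Let $L/E$ be an algebraic extension. Suppose that $X(L)$ is infinite whenever $X$ is a regular projective curve with a rational point over a finite subextension of $L/E$. Then $L$ is large.
\end{lemma}

\begin{proof}
A smooth curve over $L$, together with a rational point, descends to a finite subextension. There it differs from its regular compactification by finitely many closed points.
\end{proof}

\subsection{Plane models}
We use the classical Weierstrass normal form of a pointed curve.

\begin{definition}
Let $d,m\geq2$ be coprime. A polynomial has \emph{type $(d,m)$} if it has the form
\[
\Phi(x,y)=y^d-x^m+\sum_{di+mj<dm}a_{ij}x^iy^j .
\]
\end{definition}

Over any field $E$, such a polynomial is irreducible in $E(x)[y]$. Indeed, extend the valuation $-\deg_x$ to an algebraic closure of $E(x)$. The Newton polygon shows that every root has valuation $-m/d$, so it has degree at least $d$ over $E(x)$.

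\begin{lemma}\label{lem:plane}
Let $X$ be a regular projective curve over a field $E$, let $P\in X(E)$, and let $\Sigma\subseteq X\setminus\{P\}$ be a finite set of closed points. Then there are coprime integers $d,m\geq2$, with $d$ invertible in $E$, and functions $x,y$ with polar divisors $dP$ and $mP$, such that:
\begin{enumerate}
\item $x$ vanishes on $\Sigma$, and
\item $E(X)=E(x,y)$, and $\Phi(x,y)=0$ for a polynomial $\Phi$ of type $(d,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, for all large $d$ and $m$ there are functions with these polar divisors satisfying (1). Take $d$ invertible in $E$ and $m$ coprime to $d$, and scale $x$ and $y$ to have leading coefficient $1$ in a fixed uniformizer at $P$. The degree $[E(X):E(x,y)]$ divides both $d$ and $m$, so it is $1$. Hence $y$ has degree $d$ over $E(x)$, and it is integral over $E[x]$. Thus $y^d$ is a linear combination of the monomials $x^iy^j$ with $i\geq 0$ and $0\leq j<d$. These have distinct pole orders $di+mj$ at $P$. So the largest order which occurs is $dm$, and the corresponding term is $x^m$.
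\end{proof}

\subsection{Local conditions}\label{subsec:local}
From now on $k$ is algebraically closed, $C$ is a smooth projective curve over $k$, and $K=k(C)$. A place $v$ of $K$ has value group $\bZ$. We write $\pi_v\in K$ for a uniformizer and $\sO_v$ for the valuation ring of $K_v$. Every finite extension of $K_v$ is totally ramified.

A finite separable extension $M/K$ is contained in $K_\Lambda$ if and only if each completion $M_w$ embeds in $\Lambda_v$ over $K_v$, where $v$ is the place below $w$. Suppose this holds. Choose such embeddings and put $\Lambda'_w=\Lambda_v$. Then $\Lambda'$ is a local condition on $M$, and $M_{\Lambda'}=K_\Lambda$. We have $M_w=K_v$ for all but finitely many $w$. So if $\Lambda$ allows simple branching, or satisfies Theorem \ref{thm:main}(2), then the same is true of $\Lambda'$.

\begin{lemma}\label{lem:realize}
If $\Lambda$ allows simple branching, then $(K_\Lambda)_v=\Lambda_v$ for every $v$.
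\end{lemma}

\begin{proof}
Fix a place $v_0$ and a subextension $E$ of $\Lambda_{v_0}/K_{v_0}$ of finite degree $n\geq2$. Let $S\ni v_0$ be a finite set of places outside which $\Lambda_v$ contains all separable quadratic extensions. Let $F_{v_0}$ be the minimal polynomial of a uniformizer of $E$. For the other $v\in S$, let $F_v$ be a monic polynomial of degree $n$ with distinct roots in $k$. By Krasner's lemma there is $l\geq1$ such that, for $v\in S$, every polynomial of degree $n$ congruent to $F_v$ modulo $\pi_v^l$ defines the same \'etale $K_v$-algebra as $F_v$.

Take a divisor $D$ on $C$ with support disjoint from $S$ and with degree at least $2g(C)+l|S|$. Let $\mathcal A$ be the affine space of binary forms of degree $n$ with coefficients in $H^0(C,D)$ whose dehomogenizations satisfy these congruences. By Riemann--Roch, for each $v\notin S$, reduction at $v$ maps $\mathcal A$ onto the space of binary forms of degree $n$ with coefficients in $\sO_C(D)|_v$. The forms which are zero or have a root of multiplicity at least $3$ have codimension at least $2$ in this space. As $v$ varies in a curve, a general $F\in\mathcal A$ has no such reduction at any $v\notin S$.

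By Hensel's lemma, $F$ is a product of factors of degree at most $2$ over $K_v$ for each $v\notin S$. It is separable and irreducible over $K_{v_0}$, and it splits at the other places of $S$. So it defines a subfield of $K_\Lambda$ whose completion above $v_0$ is $E$.
\end{proof}

\section{Curves with one rational point}\label{sec:obstruction}

In this section $L/K$ is as in Theorem \ref{thm:obstruction}. Fix a non-empty finite set $S$ of places and an integer $n$ such that $[L_v:K_v]\leq n$ for $v\notin S$. In this section only, a valuation $w$ of an algebraic extension of $K$ lying over $v$ is normalized by $w|_K=v$.

\begin{lemma}\label{lem:bound}
There are a non-constant monic polynomial $G\in K[z]$ and a number $B>0$ such that $w(G(z))\leq B$ for every $z\in L$ and every valuation $w$ of $L$ lying over a place of $K$.
\end{lemma}

\begin{proof}
By Krasner's lemma, $K_v^s$ is generated over $K_v$ by elements which are separable over $K$. So there is a finite Galois extension $M/K$ with $M_v\not\subseteq L_v$ for all $v\in S$. Let $\alpha_1,\dots,\alpha_r$ be the conjugates of a primitive element. Each of them generates $M$ over $K$, and none lies in $k$. Put
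\[
\delta=\max_i\,[M:k(\alpha_i)],\qquad N=(nr)!,
\]
and choose a power $q$ of $p$ with $q>N\delta$. We take
\[
G(z)=\prod_{i=1}^r(z^q-\alpha_i).
\]
Extend $w$ to $LM$, and let $v$ be the place below it. It is enough to bound $w(z^q-\alpha_i)$ from above, independently of $z$ and $w$.

\emph{Case I: $v\notin S$.} Since $[L_vM_v:K_v]\leq nr$, the value group of $w$ on $LM$ is contained in $\frac1N\bZ$. If $w(\alpha_i)\geq0$, choose $a\in k$ with $w(\alpha_i-a^q)>0$. Otherwise put $a=0$. The function $\alpha_i-a^q\in M$ has degree at most $\delta$, so in either case
\[
0<|w(\alpha_i-a^q)|\leq\delta .
\]
On the other hand $w((z-a)^q)$ lies in $\frac qN\bZ\cup\{\infty\}$, and $q/N>\delta$. These two valuations are therefore different, and
\[
w(z^q-\alpha_i)=w\bigl((z-a)^q-(\alpha_i-a^q)\bigr)\leq w(\alpha_i-a^q)\leq\delta .
\]

\emph{Case II: $v\in S$.} The valuation $w$ is induced by a $K$-embedding of $LM$ in $K_v^s$. Under this embedding $\alpha_i\notin L_v$. So an element of $\Gal(K_v^s/L_v)$ sends $\alpha_i$ to some $\alpha_j\neq\alpha_i$. It fixes $z$ and preserves the valuation, and hence
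\[
w(z^q-\alpha_i)=w(z^q-\alpha_j)\leq w(\alpha_i-\alpha_j).
\]
The right hand side takes finitely many values, as $M$ has finitely many places over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Take $G$ and $B$ from Lemma \ref{lem:bound}, and put $D=\deg G$. Choose $b\in K^\times$ with $v(b)<-B$ for all $v\in S$. Then choose an integer $m$ coprime to $D$ with
\[
m>n!\,\bigl(B+\max_v v(b)\bigr).
\]
We claim that the equation
\begin{equation}\label{eq:curve}
u^m=b\,G(z)
\end{equation}
has no solution in $L$. Given a solution, Lemma \ref{lem:bound} shows that $u\neq0$ and that $w(u)<0$ for all $w$ over $S$. For every other $w$ it gives $w(u)<1/n!$. The value group of such a $w$ on $L$ lies in $\frac1{n!}\bZ$, so $w(u)\leq0$. Thus $u$ has a pole but no zero in the function field $K(u)$, which is impossible.

It remains to add the point at infinity. Write $G(z)=z^DG^*(1/z)$, where $G^*$ is a polynomial with $G^*(0)=1$. Choose integers $i,j$ with $im-jD=1$. The substitution $u=\theta^is^{-D}$, $z=\theta^js^{-m}$ turns \eqref{eq:curve} into
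\[
\theta=b\,G^*(\theta^{-j}s^m).
\]
This defines a closed subscheme $W$ of $\Spec K[\theta^{\pm1},s]$. By the claim, $W$ has no $L$-point with $s\neq0$. Its only point with $s=0$ is $(b,0)$, and differentiating with respect to $\theta$ shows that $W$ is smooth of dimension one there. A smooth connected neighbourhood of this point is the required curve.
\end{proof}

\section{\'Etale multisections}\label{sec:etale}

The proof of Theorem \ref{thm:etale} uses $p$-th powers to change a function while keeping control of its derivative. This way of producing \'etale covers goes back to Abhyankar \cite{Abh57}, and was developed by Kedlaya \cite{Ked05}.

\begin{proof}[Proof of Theorem \ref{thm:etale}]
We apply Lemma \ref{lem:test}. Replacing $R$ by a finite \'etale $R$-algebra inside $L$ does not change $L$. So let $X$ be a regular projective curve over $\operatorname{Frac}R$ with a rational point $P$, and let $\Sigma\subseteq X\setminus\{P\}$ be a finite set of closed points. It is enough to find an $L$-point of $X$ outside $\Sigma\cup\{P\}$.

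Take $x,y,\Phi$ as in Lemma \ref{lem:plane}. Replacing $(x,y)$ by $(\lambda^dx,\lambda^my)$ multiplies $a_{ij}$ by $\lambda^{dm-di-mj}$. So we may assume that all $a_{ij}$ lie in $R$.

\emph{Step 1: Finiteness.} The ring $A=R[x,y]/(\Phi)$ is a free $R$-module on the monomials $x^iy^j$ with $0\leq j<d$. Give $x^iy^j$ the weight $di+mj$. There is then exactly one basis element $\mu_h$ of each weight $h$ in the semigroup $H=d\bZ_{\geq0}+m\bZ_{\geq0}$. The shape of $\Phi$ shows that $\mu_h\mu_{h'}-\mu_{h+h'}$ is a combination of basis elements of weight less than $h+h'$.

Call $f\in A$ \emph{monic of weight $h_0$} if it is a unit of $R$ times $\mu_{h_0}$, plus terms of lower weight. Products of monic elements are monic. If $f$ is monic of weight $h_0>0$, then the elements $f\mu_h$ for $h\in H$, together with the $\mu_h$ for $h\in H\setminus(h_0+H)$, form a basis of $A$. The set $H\setminus(h_0+H)$ is finite and contains $0$. Hence $A/fA$ is a non-zero finite free $R$-module.

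Since $d$ is invertible in $R$, the partial derivative $\Phi_y$ is monic. Therefore
\[
f=1+x\,\Phi_y^{\,p}
\]
is monic of positive weight, and $A/fA$ is non-zero, finite and free over $R$.

\emph{Step 2: \'Etaleness.} Both $x$ and $\Phi_y$ are units in $A/fA=R[x,y]/(\Phi,f)$. As $f_x=\Phi_y^p$ and $f_y=0$, the Jacobian determinant of $(\Phi,f)$ is $-\Phi_y^{p+1}$, which is a unit. So $A/fA$ is finite \'etale over $R$, and it has an $R$-homomorphism to $L$.

This gives an $L$-point of the plane curve $\Phi=0$ with $\Phi_y\neq0$ and $x\neq0$. The locus $\Phi_y\neq0$ is smooth, so it is an open subset of $X\setminus\{P\}$. The point is not in $\Sigma$ because $x$ vanishes there.

For the last assertion, take $R=\sO(C\setminus S)$, where $S$ is the given set of places.
\end{proof}

\section{Simply branched multisections}\label{sec:simple}

In this section $k$ has any characteristic. Let $X$ be a regular projective curve over $K$ with a rational point. We fix $x,y,\Phi,d,m$ as in Lemma \ref{lem:plane}, taking $\Sigma$ to be the set of non-smooth points of $X$.

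We will find points of $X$ as general hyperplane sections of a surface. There are two sources of unwanted ramification: multiple components of fibers over $C$, and the closure of $\Sigma$. So we look for a model with reduced fibers on which the closure of $\Sigma$ can be contracted.

\subsection{Gauss valuations}
Let $K'/K$ be a finite separable extension and $w$ a place of $K'$, with value group $\bZ$. For $c\in\bZ$, let $w_c$ be the valuation of $K'(x)$ given by
\[
w_c\Bigl(\sum a_ix^i\Bigr)=\min_i\,\bigl(w(a_i)+ic\bigr).
\]
Its value group is $\bZ$. Its residue field is $k(\xi)$, where $\xi$ is the residue of $x/\pi_w^c$.

\begin{definition}
The integer $c$ is \emph{good at $w$} if every extension of $w_c$ to $K'(X)=K'(x)[y]/(\Phi)$ has value group $\bZ$.
\end{definition}

Let $S$ be the set of poles of the coefficients $a_{ij}$ of $\Phi$. Choose $N>0$ with $v(a_{ij})\geq-N$ for all $v,i,j$. The point of the next lemma is that the range in (3) is the same for all $v\notin S$, and does not depend on whether the ramification is tame.

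\begin{lemma}\label{lem:good}
Let $w$ lie over the place $v$ of $K$ with ramification index $e$.
\begin{enumerate}
\item If $v\notin S$, then $0$ is good at $w$.
\item If $v\in S$, then $-dNe$ is good at $w$.
\item If $v\notin S$, then every multiple $c$ of $d!$ with $0<c<e/(2dm)$ is good at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the reduction of $\Phi$ at $v$ has type $(d,m)$, so it is irreducible over $k(\xi)$. Hence every extension of $w_0$ has residue degree $d$, and so has ramification index $1$. For (2), apply the same argument to $\pi_v^{dN}x$ and $\pi_v^{mN}y$, which satisfy an equation of type $(d,m)$ with coefficients integral at $v$.

We prove (3). Let $\Psi\in k[x,y]$ be the reduction of $\Phi$ at $v$, regarded as a polynomial with constant coefficients. Let $E$ be the completion of $K'(x)$ at $w_c$. We also write $w_c$ for the valuation on an algebraic closure of $E$. Since $c>0$, the field $E$ contains $k((x))$. Moreover all coefficients of $\Phi-\Psi\in E[y]$ have valuation at least $e$. Let $\eta_1,\dots,\eta_d$ be the roots of $\Psi\in E[y]$. They are integral.

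\emph{Step 1: Every root of $\Phi$ lies in some $E(\eta_i)$.}
The polynomial $\Psi$ is irreducible over $k(x)$ and its degree $d$ is invertible in $k$, so its discriminant $\Delta\in k[x]$ is non-zero. Its roots have valuation $-m/d$ at $x=\infty$, so $\deg\Delta\leq m(d-1)$. Hence
\[
w_c(\Delta)\leq cm(d-1)<e/2 .
\]
It follows that $w_c(\Psi_y(\eta_i))<e/2$, and that $w_c(\eta_i-\eta_j)<e/2$ for $i\neq j$. Thus $w_c(\Phi(\eta_i))\geq e$ and $w_c(\Phi_y(\eta_i))<e/2$. By Hensel's lemma, $\Phi$ has a root $y_i\in E(\eta_i)$ with $w_c(y_i-\eta_i)>e/2$. The $y_i$ are distinct, so they are all of the roots of $\Phi$.

\emph{Step 2: Each $E(\eta_i)$ has value group $\bZ$.}
The extension $k((x))(\eta_i)$ of $k((x))$ is totally ramified, of some degree $l\leq d$. It is generated by a uniformizer $\sigma$, and $x=\lambda\sigma^l+\cdots$ with $\lambda\in k^\times$. Thus $E(\eta_i)=E(\sigma)$ has degree at most $l$ over $E$. Now $w_c(\sigma)=c/l$ is an integer, and the residue of $\sigma/\pi_w^{c/l}$ is an $l$-th root of $\xi/\lambda$. So the residue degree of $E(\sigma)/E$ is at least $l$, and the ramification index is $1$.

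Every extension of $w_c$ to $K'(X)$ is induced by an embedding $y\mapsto y_i$, so this proves (3).
\end{proof}

\subsection{Contracting the non-smooth locus}
The degree condition below plays the role of the capacity hypothesis in theorems of Fekete--Szeg\H{o} type, see \cite{Rum89}. We argue directly on a surface, because we must also control the ramification at every place.

\begin{proposition}\label{prop:multisection}
Let $K'=k(C')$ be a finite separable extension of $K$. Let $\fc=\sum c_w[w]$ be a divisor on $C'$ such that $c_w$ is good at $w$ for every $w$. Assume that $X$ is smooth or that $\deg\fc>0$. Let $S'$ be a finite set of places of $K'$. Then $X_{K'}$ has infinitely many closed points whose residue field is separable over $K'$, is unramified over $S'$, and has all ramification indices at most $2$.
\end{proposition}

\begin{proof}
We may assume that $S'$ is non-empty.

\emph{Step 1: The model.} Let $V\to C'$ be the $\bP^1$-bundle with function field $K'(x)$ on which $x/\pi_w^{c_w}$ is a fiber coordinate near the fiber $V_w$. The valuation of $V_w$ is $w_{c_w}$. Let $Z_0$ and $Z_\infty$ be the disjoint sections given by $x=0$ and $x=\infty$ on the generic fiber. The divisor of $x$ gives
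\begin{equation}\label{eq:sections}
Z_\infty\sim Z_0+\sum c_wV_w .
\end{equation}
Let $g:Y\to V$ be the normalization of $V$ in $K'(X)$, and let $f:Y\to C'$ be the induced flat morphism. Since $X_{K'}$ is regular, it is the generic fiber of $f$.

Since each $c_w$ is good, every component of a closed fiber of $f$ has multiplicity one. As $k$ is algebraically closed, each closed fiber has only finitely many non-smooth points. Also $x$ vanishes at the non-smooth points of the generic fiber. So the non-smooth locus of $f$ is contained in the union of $g^{-1}(Z_0)$ and a finite set. It is finite if $X$ is smooth.

\emph{Step 2: The contraction.} We claim that there is a dense open subset $U\subseteq Y$ on which $f$ is smooth, and which is isomorphic to the complement of a finite set in a projective surface $\overline Y$. If $X$ is smooth we take $\overline Y=Y$.

Otherwise $\deg\fc>0$, so $|n\fc|$ is base point free for large $n$. By \eqref{eq:sections}, and because $Z_0\cap Z_\infty=\emptyset$, so is $|nZ_\infty|$. The same relation shows that $Z_\infty^2=\deg\fc>0$, and that $Z_0$ is the only curve on which $Z_\infty$ has degree zero. Hence a multiple of $g^*Z_\infty$ defines a birational morphism $Y\to\overline Y$ onto a normal projective surface. It contracts $g^{-1}(Z_0)$ to a finite set, and is an isomorphism elsewhere. The claim now follows from Step 1.

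\emph{Step 3: General curves.} Let $A$ be a very ample divisor on $\overline Y$, and let $\Gamma\in|2A|$ be general. Then $\Gamma$ is contained in $U$, and it is smooth by Bertini's theorem.

For a closed point $u\in U$, the fiber of $f$ through $u$ is a smooth curve near $u$. Let $\zeta_i(u)$ be its subscheme of length $i$ supported at $u$. Any subscheme of length at most $3$ in projective space imposes independent conditions on quadrics. So for $i\leq3$, the members of $|2A|$ which contain $\zeta_i(u)$ have codimension $i$. Since $U$ has dimension two, a general $\Gamma$ contains no $\zeta_3(u)$. Since $U\cap f^{-1}(S')$ has dimension one, it contains no $\zeta_2(u)$ with $f(u)\in S'$.

Thus no component of $\Gamma$ lies in a fiber, and $\Gamma\to C'$ is finite. Its ramification index at $u$ is the largest $i$ with $\zeta_i(u)\subseteq\Gamma$. So all ramification indices are at most $2$, and those over $S'$ equal $1$. In particular each component of $\Gamma$ is separable over $C'$. The generic points of the components are closed points of $X_{K'}$ of the required kind. A general $\Gamma$ contains none of any given finite set of curves, so we obtain infinitely many of them.
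\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The curve $X$ and its point descend to a finite subextension of $K_\Lambda$. By Subsection \ref{subsec:local} we may assume that this is $K$. Put $\fc=-dN\sum_{v\in S}[v]$. Its coefficients are good by Lemma \ref{lem:good}(1) and (2). Apply Proposition \ref{prop:multisection} with $K'=K$, taking for $S'$ the places where $\Lambda_v$ does not contain all separable quadratic extensions. The residue fields of the resulting points embed in $K_\Lambda$, so $X(K_\Lambda)$ is infinite.

In characteristic zero regular curves are smooth, so the last assertion follows from Lemma \ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If neither (1) nor (2) holds, then $K_\Lambda$ is not large by Theorem \ref{thm:obstruction}. If (1) holds at $v$, then $K_\Lambda$ contains the maximal extension of $K$ unramified outside $v$. So it is large by Theorem \ref{thm:etale} and Proposition \ref{prop:algebraic}.

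Suppose that (2) holds. By Lemma \ref{lem:test} and Subsection \ref{subsec:local}, it is enough to show that $X(K_\Lambda)$ is infinite for a curve $X$ over $K$ as in this section. Put $\epsilon=1/(4dm)$ and $e_0=d!/\epsilon$. By (2) there is a finite set $T$ of places, disjoint from $S$, such that
\[
\epsilon|T|>dN|S|\qquad\text{and}\qquad[\Lambda_v:K_v]\geq e_0\ \text{ for all }v\in T .
\]
By Lemma \ref{lem:realize} there is a finite Galois extension $K'/K$ inside $K_\Lambda$ whose ramification index at every $v\in T$ is at least $e_0$.

Write $e_w$ for the ramification index over $K$ of a place $w$ of $K'$. We define a divisor $\fc=\sum c_w[w]$ as follows. If $w$ lies over $S$, put $c_w=-dNe_w$. If $w$ lies over $T$, let $c_w$ be a multiple of $d!$ in the interval $[\epsilon e_w,2\epsilon e_w)$, which exists because $\epsilon e_w\geq d!$. Otherwise put $c_w=0$. Every $c_w$ is good by Lemma \ref{lem:good}. Since $\sum_{w|v}e_w=[K':K]$ for each $v$, we have
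\[
\deg\fc\geq[K':K]\bigl(\epsilon|T|-dN|S|\bigr)>0 .
\]
Let $\Lambda'$ be the local condition induced on $K'$, and let $S'$ be the finite set of places where $\Lambda'_w$ does not contain all separable quadratic extensions of $K'_w$. Proposition \ref{prop:multisection} gives infinitely many closed points of $X_{K'}$ whose residue fields embed in $K'_{\Lambda'}=K_\Lambda$.
\end{proof}

\section{Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
We have $L=K_\Lambda$ for $\Lambda_v=K_v(\pi_v^{1/e_v})$. As $p$ is odd, $K_v(\pi_v^{1/2})$ is the only quadratic extension of $K_v$, so $\Lambda$ allows simple branching. Condition (1) of Theorem \ref{thm:main} fails, and condition (2) holds exactly when the $e_v$ are unbounded. The last assertion is Theorem \ref{thm:smooth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Let $L_0$ be one of the listed fields. Choose $k_0\subseteq k_1\subseteq K_0$ such that $K_0/k_1$ has transcendence degree one. Let $k$ be the algebraic closure of $k_1$ in $\overline{K_0}$, and put $K=K_0k$ and $L=L_0k$. Then $K$ is the function field of a curve over $k$, and $\Gal(L/K)$ is a closed subgroup of $\Gal(L_0/K_0)$. By Proposition \ref{prop:algebraic} it is enough to check the hypotheses of Theorem \ref{thm:obstruction} for $L/K$.

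In case (1), each group $\Gal(L_v/K_v)$ is a quotient of the procyclic tame inertia group. So its order divides the exponent, and both hypotheses hold. For the example, note that $\Gal(K_0^{(d)}/K_0)$ has exponent dividing $d!$.

In the other two cases $L/K$ is ramified at only finitely many places. In case (2) this is because the map from $\Spec K$ to the given variety extends to a dense open subset of $C$. In case (3), it is unramified over the open subset where $A$ has good reduction and its $p$-rank takes the generic value. The group $\Gal(K_v^s/K_v)$ is not topologically finitely generated, as $K_v$ has infinitely many Artin--Schreier extensions. So it is enough to show that $\Gal(L_v/K_v)$ is topologically finitely generated.

In case (2) this holds because every closed subgroup of a compact $\ell$-adic Lie group is topologically finitely generated \cite{DDMS99}. In case (3) we use the semistable reduction theorem \cite[Expos\'e IX, 3.5 and 3.6]{SGA7}: an open subgroup of $\Gal(K_v^s/K_v)$ acts unipotently on $T_\ell A$ for all $\ell\neq p$. Hence an open subgroup of the wild inertia group acts trivially on all of these Tate modules. Its image in $\Gal(L_v/K_v)$ is then a closed subgroup of the compact $p$-adic Lie group $\Aut(T_pA)$, and so is topologically finitely generated. The tame inertia group is procyclic, and the result follows.
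\end{proof}

\end{document}
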